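# Approximating the weighted girth in subquadratic time: ratio 2 for directed graphs and 5/3 for undirected graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

The girth of a graph with non-negative edge weights is the least weight of a cycle. We study how well it can be approximated in truly subquadratic time on $n$-vertex graphs with $m\le n^{2-\eta}$ edges, for an arbitrary constant $\eta>0$. We give three randomized algorithms.

- For **directed** graphs we obtain ratio $2+\varepsilon$ in time $\tilde O(n^{2-\Omega(\eta)})$. Under the $k$-Cycle Hypothesis no ratio below 2 is possible in truly subquadratic time. Earlier algorithms with ratio 2 or $2+\varepsilon$ were subquadratic only below $n^{3/2}$ edges.
- For **undirected** graphs we obtain ratio $5/3+\varepsilon$ within the same time. Hence the ratio 2 of Ducoffe's subquadratic algorithm is not optimal. Any ratio below $5/3$ would detect triangles in graphs without 4-cycles in subquadratic time.
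- For directed graphs we also give a combinatorial $(4+\varepsilon)$-approximation in time $\tilde O(n\sqrt m)$.

The first two results use a recent algorithm for triangles in unbalanced tripartite graphs as a black box. To our knowledge, no fixed ratio was previously known to be achievable in subquadratic time on all directed graphs of subquadratic size.

## 1 Introduction

Let $G$ be a graph with $n$ vertices, $m$ edges and non-negative real edge weights, and let $g$ be its girth. One run of Dijkstra's algorithm per vertex computes $g$ in $\tilde O(mn)$ time. Quadratic time suffices for ratio $4/3$ in undirected graphs [RT13, KRS+23] and for ratio 2 in directed graphs [CL21].

Ducoffe [Duc18] was the first to go below quadratic time in the presence of weights. He obtained ratio $2+\varepsilon$ for undirected graphs in time $\tilde O(m+n^{5/3})$, and observed that the term $m$ is unavoidable. He then asked for the best ratio achievable in subquadratic time. A conjecture of Roditty and Vassilevska Williams [RV12] suggested that the answer is 2.

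That conjecture concerns unweighted undirected graphs, and it has just been refuted [SMM26]. With weights, the best known ratio has remained 2. In directed graphs much less is known: ratio 2 is subquadratic only below $n^{3/2}$ edges, ratio 4 only below $n^{5/3}$ edges, and the known ratios grow without bound as the exponent of $m$ approaches 2. We therefore ask:

> *Which ratios can be achieved in truly subquadratic time on all weighted graphs with a truly subquadratic number of edges?*

For directed graphs we determine the threshold, under a standard hypothesis. For undirected graphs we reach the ratio at which the question turns into a well-known open triangle problem.

### 1.1 Our contributions

All our algorithms return a cycle, and their guarantees hold with high probability. The notation $\tilde O$ hides factors polynomial in $\log n$ and $1/\varepsilon$. The constant $\kappa\in(0,1/2]$ is the saving in the exponent of the triangle algorithm quoted below as Theorem 4. It is very small, so our first two theorems are not meant to be practical.

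**Theorem 1.** *Let $0<\eta\le 1/2$ and $\varepsilon>0$. The girth of a directed graph with non-negative weights and $m\le n^{2-\eta}$ edges can be approximated within $2+\varepsilon$ in time $\tilde O(n^{2-\kappa\eta/7})$.*

The constant 2 is conditionally optimal. The $k$-Cycle Hypothesis states that for every $\delta>0$ there is a $k$ such that directed $k$-cycles cannot be detected in time $O(m^{2-\delta})$. Under this hypothesis, no constant ratio below 2 is achievable in time $O(m^{2-\delta})$ [DV20]. Adding isolated vertices turns this into the same bound in terms of $n$, already for $m\le n$.

Our starting point is the sparsification of Chechik and Lifshitz [CL21]. To halve the degrees of a graph of degree $d$, it computes distances to about $n/d$ sampled vertices. This costs $(n/d)\cdot nd=n^2$ at every density. Matrix methods can speed up such a batch of searches when paths have few edges, but a shortest cycle may have very many edges.

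We get around this by splitting the edges into two kinds. A few shortest-path computations give potentials, and an edge is *smooth* if its reduced weight is small under all of them. Otherwise it is *rough*. The two kinds have complementary properties.

- A search that is only used to test smooth edges can be confined to a polynomially small part of the graph, at almost no loss in the ratio.
- A short cycle contains few rough edges, however many edges it has in total. So rough edges can be rounded and handled by matrix methods.

Our second result concerns Ducoffe's own setting.

**Theorem 2.** *Let $0<\eta\le 1/2$ and $\varepsilon>0$. The girth of an undirected graph with non-negative weights and $m\le n^{2-\eta}$ edges can be approximated within $5/3+\varepsilon$ in time $\tilde O(n^{2-\kappa\eta/7})$.*

An unweighted graph without 4-cycles has $O(n^{3/2})$ edges, and its girth is either 3 or at least 5. So any smaller ratio, including the ratio $4/3$ that Ducoffe asked about, would detect triangles in such graphs in subquadratic time. We do not resolve that problem.

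The treatment of smooth edges needs no algebra. By itself it gives the following.

**Theorem 3.** *The girth of a directed graph with non-negative weights and $m\ge n$ edges can be approximated within $4+\varepsilon$ by a combinatorial algorithm in time $\tilde O(n\sqrt m)$.*

This is polynomially faster than both $\tilde O(n^2)$ [CL21] and $\tilde O(mn^{1/3})$ [HJVX24] at every density exponent strictly between $4/3$ and 2.

### 1.2 Related work

**Directed graphs.** Pachocki et al. [PRS+18] obtained ratio $O(k\log n)$ in time $\tilde O(mn^{1/k})$. Chechik, Liu, Rotem and Sidford [CLRS20] obtained ratio $O(k\log k)$ in time $\tilde O(m^{1+1/k})$, and ratio 3 in time $\tilde O(m\sqrt n)$. The latter ratio was improved to $2+\varepsilon$ in [DV20] and to 2 in [CL21].

The elimination argument (Lemma 4) and the idea of pruning Dijkstra's algorithm with sampled vertices come from these papers. Harbuzova et al. [HJVX24] ran a second level of samples inside pruned regions, which costs them ratio 4. Our new ingredient is the split into smooth and rough edges, which permits a second level at ratio $2+\varepsilon$.

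**Undirected graphs.** The best known trade-off for weighted graphs is ratio $2k/3$ in time $\tilde O(m+n^{1+2/k})$, for integers $k\ge2$ [KRV26], following [Duc18, KRS+23]. It offers nothing between ratio $4/3$ in quadratic time and ratio 2. We use the bounded search of Lingas and Lundell [LL09], together with Ducoffe's observation that it detects cycles passing near its source. A superlinear conditional lower bound for ratios below $5/3$ appears in [ABKZ22].

**Unbalanced triangles.** Alman and Vassilevska Williams [AV26] found a polynomially faster way to compute selected entries of a thin matrix product. The paper [SMM26] extends this to inner dimension $\sqrt n$. Combining it with a reduction from [RV12], that paper obtains ratio $5/3$ for unweighted undirected graphs in truly subquadratic time. Step 3 in Section 5 is a weighted version of that reduction.

### 1.3 Organization of the paper

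Section 2 collects the tools. Section 3 shows how to remove smooth edges and proves Theorem 3. Section 4 handles rough edges and proves Theorem 1. Section 5 proves Theorem 2, and Section 6 lists open problems.

## 2 Preliminaries

Graphs have no loops or parallel edges. In a directed graph, $xy$ is the edge from $x$ to $y$, and two opposite edges form a cycle. We write $w$ for weights and $\operatorname{dist}$ for distances.

We assume that $1/\varepsilon$ is an integer, at least 4. We also assume that $n$ exceeds a sufficiently large fixed power of $1/\varepsilon$, since otherwise the exact algorithm is fast enough. It suffices to prove ratios of the form $\alpha+O(\varepsilon)$. For Theorems 1 and 2 we put
$$K=\lceil n^{\kappa\eta/7}\rceil ,$$
so that $K^7=O(n^{\kappa\eta})$ and $K=O(n^{1/28})$. The target running time is $\tilde O(n^2/K)$.

**Probes.** One run of Dijkstra's algorithm from $v$ finds a cycle that is no heavier than any cycle through $v$. In a directed graph, minimize $\operatorname{dist}(v,u)+w(uv)$ over the edges entering $v$. In an undirected graph, minimize $\operatorname{dist}(v,a)+w(ab)+\operatorname{dist}(v,b)$ over the non-tree edges $ab$, and return the fundamental cycle. We call this *probing* $v$.

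**Samples.** For an integer $1\le k\le n$, a *$k$-sample* contains each vertex independently with probability $\min\{1,c\ln n/k\}$, for a large constant $c$. Fix polynomially many vertex sets before drawing it. With high probability, the sample has $\tilde O(1+|N|/k)$ vertices in each of these sets $N$, and it meets each of them that has size at least $k$. We assume that all such events occur.

**Lemma 1.** *To obtain ratio $\alpha+O(\varepsilon)$ within one of the stated time bounds, it suffices to give an algorithm that meets the bound on every input and that returns a cycle of weight at most $\alpha+O(\varepsilon)$ whenever $g\le 1\le(1+\varepsilon)g$.*

*Proof.* By binary search, find the least $w^*$ such that the edges of weight at most $w^*$ contain a cycle. Then $w^*\le g\le nw^*$. If $w^*=0$, we have found a cycle of weight zero. Otherwise, divide all weights by $(1+\varepsilon)^iw^*$ for each of the $\tilde O(1)$ relevant values of $i$, run the algorithm, and keep the best cycle. ∎

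### 2.1 Unbalanced triangles

The following result is our only algebraic ingredient.

**Theorem 4** ([SMM26], building on [AV26]). *There is a constant $\kappa>0$ with the following property. Given a tripartite graph with $O(N^{3/2})$ edges and parts of sizes at most $N$, $N$ and $\sqrt N$, one can decide in time $\tilde O(N^{2-\kappa})$, for every edge between the first two parts, whether it lies in a triangle.*

We may assume $\kappa\le1/2$. Randomization is allowed, since errors can be suppressed by repetition.

In the next two lemmas, $1\le D\le\sqrt n$ is an integer and $b\ge1$. We are given sets $U,V,S$ and $F\subseteq U\times V$ with
$$|U|,|V|\le n,\qquad |S|\le bD,\qquad |F|\le bn^2/D,$$
together with a set $X_u\subseteq S$ for each $u\in U$.

**Lemma 2.** *Given also sets $Y_v\subseteq S$ for $v\in V$, call $(u,v,s)$ a triangle if $uv\in F$ and $s\in X_u\cap Y_v$. In time $\tilde O(b^2n^2/D^\kappa)$ we can list all triangles, or at least $bnD$ of them.*

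*Proof.* Split $U$ and $V$ into blocks of size at most $N=D^2$. For each pair of blocks, split the edges of $F$ between them into batches of size at most $D^3$. There are $O(bn^2/D^4)$ batches. Split $S$ into $O(bD^\kappa)$ groups of size at most $\lceil D^{1-\kappa}\rceil$.

Apply Theorem 4 to every batch and every group. Each call takes time $\tilde O(D^{4-2\kappa})$, so the total is $\tilde O(b^2n^2/D^\kappa)$.

For each edge and group reported to contain a triangle, scan the group. Stop once $bnD$ triangles have been listed. Every scan finds a new triangle, so the scans take time $O(bnD^{2-\kappa})$. This is $O(bn^2/D^\kappa)$ because $D^2\le n$. ∎

**Lemma 3.** *The sets $\bigcup_{u:\,uv\in F}X_u$, for all $v\in V$, can be computed in time $\tilde O(b^2n^2/D^\kappa)$.*

*Proof.* We use sampling followed by correction, in the spirit of [KKT95]. Let $F_0=F$, and let $F_{i+1}$ keep each edge of $F_i$ with probability $1/2$. Then $F_i$ is empty for some $i=O(\log n)$. Let $Y^i_v$ be the union defined by $F_i$.

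To obtain $Y^i$ from $Y^{i+1}$, list the triangles formed by $F_i$, the sets $X_u$, and the sets $S\setminus Y_v^{i+1}$. If a pair $(v,s)$ has more than $c\log n$ edges $uv\in F_i$ with $s\in X_u$, then with high probability one of them lies in $F_{i+1}$, and so $s\in Y_v^{i+1}$. Hence there are $O(bnD\log n)$ triangles. Lemma 2, with $b$ multiplied by $O(\log n)$, lists all of them. ∎

### 2.2 Sparse directed graphs

**Theorem 5** ([CL21, HJVX24]). *In a directed graph with non-negative weights and $m\ge n$ edges, a cycle of weight at most $2g$ can be found in time $\tilde O(m\sqrt n)$, and one of weight at most $4g$ in time $\tilde O(mn^{1/3})$. Both algorithms are randomized and combinatorial.*

We also use the standard degree reduction from [CLRS20]. It replaces vertices by trees of zero-weight edges, in linear time. The new graph has $\Theta(n)$ vertices and all in-degrees and out-degrees $O(1+m/n)$. Its cycles correspond to those of the original graph and have the same weights.

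## 3 Removing smooth edges from directed graphs

Following Lemma 1, call a cycle *short* if its weight is at most 1. An edge is *useless* if it lies on no short cycle. A directed graph is *$d$-bounded* if its weights are at most 1 and all its in-degrees and out-degrees are at most $d$.

After degree reduction and deletion of the edges heavier than 1, the input is $O(1+m/n)$-bounded. We keep writing $n$ for its number of vertices. Our plan is to delete useless edges until Theorem 5 becomes fast enough, unless we find a good cycle on the way.

Throughout this section $H$ is a $d$-bounded graph with $d\le n$, and distances are taken in $H$. The *class* of a number $a\in[0,2]$ is $\lfloor a/\varepsilon\rfloor$. There are $J=2/\varepsilon+1$ classes.

### 3.1 Elimination

The following is a form of the symmetry argument of [CLRS20, DV20, CL21].

**Lemma 4.** *Fix a vertex set $N$ and $\rho\ge0$, and draw a $k$-sample $S$. Call $u\in N$ a survivor if $\operatorname{dist}(u,s)\le\rho$ for every $s\in S\cap N$. With high probability, all but at most $2k$ survivors lie on a cycle of weight at most $2\rho$. The same holds with $\operatorname{dist}(s,u)$ in place of $\operatorname{dist}(u,s)$.*

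*Proof.* With high probability, for every survivor $u$ there are fewer than $k$ vertices $v\in N$ with $\operatorname{dist}(u,v)>\rho$, since otherwise $S$ contains one of them.

Let $X$ be the set of survivors that lie on no cycle of weight at most $2\rho$. For distinct $u,v\in X$, at least one of $\operatorname{dist}(u,v)$ and $\operatorname{dist}(v,u)$ exceeds $\rho$. Hence $\binom{|X|}{2}\le(k-1)|X|$, which gives $|X|<2k$. Reversing all edges gives the last statement. ∎

Suppose that we hold a set $W$ of at least $4jk$ vertices that is covered by $j$ such sets of survivors. Then at least half of $W$ lies on cycles of weight at most $2\rho$. Probing $O(\log n)$ random vertices of $W$ finds a cycle of weight at most $2\rho$ in time $\tilde O(nd)$. In this situation we say that $W$ *overflows*, return the cycle, and stop.

### 3.2 Potentials and pruned searches

Fix an integer $1\le h\le n$. For $i=0,\dots,\lceil\log_2h\rceil$, let $T_i$ be a $\lceil n/2^i\rceil$-sample, and let $T$ be the union of these samples. Thus $|T_i|=\tilde O(2^i)$ and $|T|=\tilde O(h)$. For $t\in T$ define
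$$f_t(v)=\min\{3,\operatorname{dist}(t,v)\},\qquad w_t(xy)=w(xy)+f_t(x)-f_t(y).$$
The reduced weights $w_t$ are non-negative by the triangle inequality. A walk $Q$ from $u$ to $s$ has $w_t(Q)=w(Q)+f_t(u)-f_t(s)$. In particular, every cycle has the same weight under $w_t$ as under $w$.

Fix $0<\sigma\le1$. An edge $e$ is *smooth* if $w(e)\le\sigma$ and $w_t(e)\le\sigma$ for all $t\in T$. Otherwise it is *rough*.

**Lemma 5.** *A short cycle has fewer than $(|T|+1)/\sigma$ rough edges. If $\sigma=1$, it has none.*

*Proof.* Each of the $|T|+1$ weight functions is non-negative and sums to at most 1 on the cycle. So it exceeds $\sigma$ on fewer than $1/\sigma$ edges of the cycle. When $\sigma=1$, it exceeds $\sigma$ on none. ∎

The *pruned search* from $s$ is Dijkstra's algorithm run backwards from $s$, with one change. When a vertex $u$ is extracted with label $\ell(u)$, we *accept* it only if
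$$\ell(u)\le1+\sigma\qquad\text{and}\qquad \ell(u)+f_t(u)-f_t(s)\le1+\sigma\quad\text{for all }t\in T. \tag{1}$$
Only the edges entering accepted vertices are scanned. Labels are weights of walks, so $\ell(u)\ge\operatorname{dist}(u,s)$.

**Lemma 6.** *If $xs$ is smooth and $x$ lies on a short cycle $C$, then the pruned search from $s$ accepts every vertex of $C$.*

*Proof.* For $u\in C$, let $Q_u$ be the walk that follows $C$ from $u$ to $x$ and then takes the edge $xs$. Its weight is at most $1+\sigma$ under $w$ and under every $w_t$. Therefore (1) holds whenever $\ell(u)\le w(Q_u)$.

The source $s$ is accepted with label 0. Going backwards along $C$ from $x$, induction shows that each $u$ gets a label at most $w(Q_u)$ and is accepted. ∎

**Lemma 7.** *A pruned search can be implemented so that, in time $\tilde O(nd/h+n)$, it either finishes or produces an overflow that yields a cycle of weight at most $2(1+\sigma+\varepsilon)$.*

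*Proof.* For an extracted vertex, first check $\ell(u)\le1+\sigma$. Then check (1) against $T_0,T_1,\dots$ in this order, stopping at the first failure. Let $W_i$ be the set of vertices that have passed the checks up to and including $T_i$.

Partition the vertices with $\operatorname{dist}(u,s)\le1+\sigma$ according to the class of $\operatorname{dist}(u,s)$. This partition does not depend on $T$, and it is used only in the analysis. If $u\in W_i$ and $t\in T_i$ lie in the same part, then
$$f_t(u)\le1+\sigma+f_t(s)-\ell(u)\le1+\sigma+\operatorname{dist}(t,s)-\operatorname{dist}(u,s)\le1+\sigma+\varepsilon .$$
The right side is less than 3, so $\operatorname{dist}(t,u)\le1+\sigma+\varepsilon$.

Thus $W_i$ is covered by $J$ sets of survivors in the sense of Lemma 4, with $\rho=1+\sigma+\varepsilon$. It overflows if its size reaches $4J\lceil n/2^i\rceil$.

Until that happens, $|W_i|=\tilde O(n/2^i)$. So the checks against $T_{i+1}$ take total time $\tilde O(n)$, and so do those against $T_0$. Moreover, only $\tilde O(n/h)$ vertices are accepted, and each has at most $d$ entering edges. ∎

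**Proposition 1.** *Let $1\le k\le d$ be an integer. In time*
$$\tilde O\Big(ndh+\frac nk\Big(\frac{nd}h+n\Big)+\frac{nd^2}k\Big)$$
*we can classify the edges of $H$ as smooth or rough, and then do one of the following:*

1. *find a cycle of weight at most $2(1+\sigma+\varepsilon)$;*
2. *delete some useless smooth edges, so that fewer than $4k$ smooth edges leave each vertex.*

*Proof.* Computing the functions $f_t$ and classifying the edges takes time $\tilde O(ndh)$. Next draw a $k$-sample $S$, and run the pruned search from each of its $\tilde O(n/k)$ vertices.

Delete a smooth edge $xy$ if there is a smooth edge $xs$, with $s\in S$, whose search did not accept $y$. By Lemma 6, such an edge $xy$ is useless. Each vertex has $\tilde O(d/k)$ out-neighbours in $S$, so these tests take time $\tilde O(nd^2/k)$.

Fix $x$, and let $N$ be the set of heads of the smooth edges leaving $x$ before the deletions. This set does not depend on $S$. If $xy$ is smooth and is kept, then $\operatorname{dist}(y,s)\le1+\sigma$ for every $s\in S\cap N$. So $y$ is a survivor of $N$. If $4k$ such edges remain, their heads overflow. ∎

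### 3.3 The combinatorial algorithm

*Proof of Theorem 3.* If $m\le n^{4/3}$, then $mn^{1/3}\le n\sqrt m$ and Theorem 5 applies. Otherwise we start from a $d$-bounded graph with $d=O(m/n)$, and repeat the following round while $d>n^{1/3}$.

Apply Proposition 1 with $\sigma=1$, $h=\lceil\sqrt{n/d}\,\rceil$ and $k=\lfloor d/8\rfloor$. Then delete all rough edges, which are useless by Lemma 5. Unless a cycle of weight at most $4+2\varepsilon$ was found, all out-degrees are now at most $d/2$. Doing the same in the reversed graph brings the in-degrees down to at most $d/2$. Now halve $d$.

A round takes time $\tilde O(n^{3/2}d^{1/2}+n^2/d)$. Since $n^{1/3}<d=O(m/n)$, this is $\tilde O(n\sqrt m)$.

After $O(\log n)$ rounds, at most $n^{4/3}$ edges remain, and they include every short cycle. If there is a short cycle, Theorem 5 finds a cycle of weight at most 4 in time $\tilde O(n^{5/3})$. This is also $\tilde O(n\sqrt m)$. Lemma 1 completes the proof. ∎

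## 4 Ratio 2 in directed graphs

We now take $\sigma=\varepsilon$. Proposition 1 then loses almost nothing over ratio 2, but rough edges may lie on short cycles and need separate treatment.

### 4.1 Searching from many vertices at once

The next lemma keeps exact labels along smooth edges and rounds only at rough edges. Its error therefore does not depend on the total number of edges of a path.

**Lemma 8.** *Let $H$ be a directed graph with weights at most 1, with $m_0$ smooth edges and at most $bn^2/D$ rough edges, where $1\le D\le\sqrt n$ is an integer and $b\ge1$. Let $S$ be a set of at most $bD$ vertices, and let $\lambda\ge1$ be an integer. In time*
$$\tilde O\big(|S|(m_0+n)+\lambda^2b^2n^2/D^\kappa\big)$$
*we can compute values $\ell_s(u)\ge\operatorname{dist}(u,s)$, for all $s\in S$ and all $u$, with the following property. If some walk from $u$ to $s$ has weight at most $1+\varepsilon$ and at most $\lambda$ rough edges, then $\ell_s(u)\le1+3\varepsilon$.*

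*Proof.* Put $\Delta=\varepsilon/\lambda$. Start one backward Dijkstra search from each $s\in S$, with labels $\ell_s$. The searches advance together in phases $i=0,1,\dots,2/\Delta$. Phase $i$ has two parts.

1. Each search continues, relaxing only smooth edges, until all its labels smaller than $(i+1)\Delta$ are settled. Let $X_v$ be the set of sources whose search settled $v$ in this phase.
2. For each $j=0,\dots,1/\Delta$, use Lemma 3 to compute, for every $u$, the union of the sets $X_v$ over the rough edges $uv$ with $\lceil w(uv)/\Delta\rceil=j$. For each $s$ in this union, lower $\ell_s(u)$ to $(i+1+j)\Delta$ if it is larger.

The second part only creates labels that are at least $(i+1)\Delta$. So it never changes a settled label, and the vertices settled in phase $i$ have labels in $[i\Delta,(i+1)\Delta)$.

Consequently, the value offered to $u$ through a rough edge $uv$ lies between $\ell_s(v)+w(uv)$ and $\ell_s(v)+w(uv)+2\Delta$. Through a smooth edge it equals $\ell_s(v)+w(uv)$. It follows that labels never underestimate distances.

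Every vertex with final label at most 2 is settled. Induction along the given walk, starting from $s$, now yields $\ell_s(u)\le1+\varepsilon+2\lambda\Delta=1+3\varepsilon$.

Each search settles each vertex at most once, so the first parts take total time $\tilde O(|S|(m_0+n))$. There are $\tilde O(\lambda^2)$ calls to Lemma 3. Each call is followed by at most $n|S|\le bn^2/D$ label updates. ∎

### 4.2 Halving the degrees

**Proposition 2.** *Let $H$ be $d$-bounded, where $\sqrt n/K<d=O(n^{1-\eta})$. In time $\tilde O(n^2/K)$ we can either find a cycle of weight at most $2+6\varepsilon$, or delete useless edges so that all out-degrees become at most $d/2$.*

*Proof.* We treat the two kinds of edges in turn.

**Step 1: smooth edges.** Apply Proposition 1 with $\sigma=\varepsilon$, $h=K^2$ and $k=\lfloor d/(16K)\rfloor$. The time is
$$\tilde O\big(ndK^2+n^2/K+n^2K/d\big)=\tilde O(n^2/K).$$
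Either we find a cycle of weight at most $2+4\varepsilon$, or we obtain a subgraph $H'$ in which at most $d/(4K)$ smooth edges leave each vertex. The graph $H'$ contains all short cycles and all rough edges of $H$.

**Step 2: distances to a new sample.** Let $k'=\lfloor d/(16J)\rfloor$, and draw a $k'$-sample $S$. It has $\tilde O(n/d)$ vertices. Apply Lemma 8 to $H'$ and $S$, with
$$\lambda=(|T|+1)/\varepsilon=\tilde O(K^2),\qquad D=\lfloor\min\{\sqrt n,\;n/d\}\rfloor,\qquad b=\tilde O(K).$$
These parameters are admissible. There are at most $nd\le n^2/D$ rough edges, and $n/d=O(KD)$ because $d>\sqrt n/K$.

We have $D=\Omega(n^\eta)$, so $D^\kappa=\Omega(K^7)$. The time is therefore
$$\tilde O\Big(\frac nd\Big(\frac{nd}K+n\Big)+\frac{K^4\cdot K^2\cdot n^2}{K^7}\Big)=\tilde O(n^2/K).$$

**Step 3: rough edges.** Delete a rough edge $xy$ if there is a rough edge $xs$ such that $s\in S$, the weights $w(xy)$ and $w(xs)$ have the same class, and $\ell_s(y)>1+3\varepsilon$. Each vertex has $\tilde O(1)$ out-neighbours in $S$, so this takes time $\tilde O(nd)$.

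We check that only useless edges are deleted. Suppose that the rough edge $xy$ lies on a short cycle $C$, and let $xs$ be a rough edge whose weight has the same class. Follow $C$ from $y$ to $x$, and then take $xs$. This walk lies in $H'$ and has weight at most $1+\varepsilon$. It has as many rough edges as $C$, hence at most $\lambda$ by Lemma 5. So $\ell_s(y)\le1+3\varepsilon$, and $xy$ is kept.

Finally, fix $x$ and a class. Let $N$ be the set of heads of the rough edges leaving $x$ whose weight has that class, before the deletions. This set does not depend on $S$. The head of every such edge that is kept is a survivor of $N$, with $\rho=1+3\varepsilon$.

If $4Jk'$ rough edges leaving $x$ remain, their heads overflow, and we obtain a cycle of weight at most $2+6\varepsilon$. Otherwise every out-degree is at most $4Jk'+d/(4K)\le d/2$. ∎

*Proof of Theorem 1.* After degree reduction, the graph is $d$-bounded with $d=O(n^{1-\eta})$. While $d>\sqrt n/K$, apply Proposition 2 to the graph and then to its reverse, and halve $d$.

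If no cycle is returned, then after $O(\log n)$ rounds we have a subgraph with at most $n^{3/2}/K$ edges that contains every short cycle. If there is a short cycle, Theorem 5 finds a cycle of weight at most 2 in this subgraph, in time $\tilde O(n^2/K)$. Lemma 1 completes the proof. ∎

## 5 Ratio 5/3 in undirected graphs

In this section $G$ is undirected. We sort the adjacency lists by weight, and we store the edges in a search tree for adjacency queries. Write $B(v,r)$ for the set of vertices within distance $r$ of $v$.

### 5.1 Bounded searches

For a vertex $s$, let $E(s)$ be the set of edges $uv$ that have an end $u$ with $\operatorname{dist}(s,u)+w(uv)\le5/6$. It contains every edge of every walk from $s$ of weight at most $5/6$. Call $s$ *cyclic* if $E(s)$ contains a cycle.

**Lemma 9** ([LL09, Duc18]). *In time $\tilde O(n)$ we can decide whether $s$ is cyclic. If it is, we obtain a cycle of weight at most $5/3$. Otherwise we obtain $E(s)$, which is a shortest-path tree of $B(s,5/6)$.*

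*Proof.* Run Dijkstra's algorithm from $s$. At each settled vertex, skip the edge to its parent and scan the other edges by increasing weight, as long as the new label is at most $5/6$. Each scanned edge either reaches a new vertex or closes a cycle of weight at most $2\cdot5/6$. Stop at the first such cycle. ∎

We also use the following standard fact (see [Duc18]). The $r$ vertices nearest to $v$, with a shortest-path tree on them, can be found in time $\tilde O(r^2)$. It suffices to scan the $r$ lightest edges at each settled vertex.

Put $M=\lceil\sqrt n/K^3\rceil$. Let $N(v)$ be a set of $K$ vertices nearest to $v$, including $v$, and let $B(v)=B(v,1/3)$. Call $v$ *small* if $|B(v)|\le M$, and *big* otherwise. In time $\tilde O(nM^2)$ we compute every $N(v)$, identify the small vertices, and compute a shortest-path tree of $B(v)$ for each small $v$.

### 5.2 The algorithm

The algorithm stops as soon as it finds a cycle of weight at most $5/3+3\varepsilon$.

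**Step 1: bounded searches.** Draw a $K$-sample $S$ and an $M$-sample $S'$, and apply Lemma 9 to all their vertices. This takes time $\tilde O(n^2/K)$. If no cycle is found, then with high probability fewer than $K$ vertices are cyclic. Moreover, $S$ meets every $N(v)$, and $S'$ meets $B(v)$ for every big $v$.

Let $F_0$ be the set of edges of weight at most $5/12$. Let $F$ consist of $F_0$ and the edges of weight at most $1/2$ that have a big end.

**Property 1.** *$|F_0|=O(n^{3/2})$ and $|F|=O(n^{3/2}K^3)$.*

*Proof.* At most $nK$ edges have a cyclic end. Every vertex of a 4-cycle in $F_0$ is cyclic. So the other edges of $F_0$ contain no 4-cycle, and there are $O(n^{3/2})$ of them [KST54].

Now let $y$ be a vertex that is not cyclic, and let $xy$ be an edge with $5/12<w(xy)\le1/2$ and $x$ big. Then $x$ is a child of $y$ in the tree $E(y)$. Every path from $x$ of weight at most $1/3$ lies in this tree and avoids the edge $xy$. Hence $B(x)$ lies in the subtree of $x$. These subtrees are disjoint, so $y$ has at most $n/M$ such neighbours. Summing over $y$ gives at most $n^2/M\le n^{3/2}K^3$ edges. ∎

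Let $Z$ be the set of vertices that are incident to more than $K\sqrt n$ edges of $F_0$, or that belong to $B(v)$ for more than $\sqrt n$ small vertices $v$. Then $|Z|=O(n/K+M\sqrt n)=O(n/K)$. We finish Step 1 by applying Lemma 9 to every vertex of $Z$.

**Step 2: a test at every edge.** For each edge $xy$, in both orientations, do the following.

- (a) Probe $x$ in the subgraph induced by $N(x)\cup N(y)$.
- (b) Let $s$ be a vertex of $S$ nearest to $x$. If $x$ and $y$ both lie in the tree $E(s)$, the edge $xy$ does not, and $\operatorname{dist}(s,x)+w(xy)+\operatorname{dist}(s,y)\le5/3$, return the fundamental cycle of $xy$.

This takes time $\tilde O(mK^2)=\tilde O(n^2/K)$.

**Step 3: triangles.** Orient each edge of $F$ arbitrarily. Consider each of the $\tilde O(1)$ triples of non-negative integers $i,j,k$ with $(i+j+k)\varepsilon\le5/3+3\varepsilon$. Apply Lemma 2 to the edges of $F$ of weight at most $j\varepsilon$, with
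$$X_u=\{s\in S':\operatorname{dist}(s,u)\le\min(i\varepsilon,5/6)\},\qquad Y_v=\{s\in S':\operatorname{dist}(s,v)\le\min(k\varepsilon,5/6)\}.$$
These sets can be read off the trees $E(s)$. We take $D=\lfloor\sqrt n\rfloor$ and $b=\tilde O(K^3)$, which is admissible by Property 1. The time is $\tilde O(K^6n^{2-\kappa/2})=\tilde O(n^2/K)$.

If a listed triangle $(u,v,s)$ has $uv\notin E(s)$, return the fundamental cycle of $uv$ in $E(s)$. Its weight is at most $5/3+3\varepsilon$. Fewer than $n|S'|\le bnD$ triangles have $uv\in E(s)$. So if a triangle with $uv\notin E(s)$ exists, one is listed.

**Property 2.** *Let $C\subseteq F$ be a cycle of weight at most 1 that contains a big vertex. If the algorithm reaches Step 3, that step returns a cycle.*

*Proof.* Some $s\in S'$ is within distance $1/3$ of $C$. Every vertex of $C$ is then within distance $1/3+1/2=5/6$ of $s$. Since $E(s)$ is a tree, some edge $uv$ of $C$ is not in $E(s)$. Going around $C$ shows that
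$$\operatorname{dist}(s,u)+w(uv)+\operatorname{dist}(s,v)\le2/3+1.$$
Rounding the three terms up to multiples of $\varepsilon$ gives a suitable triple $i,j,k$. ∎

**Step 4: two paths and a heavy edge.** Enumerate the triples $(x,z,y)$ with $x$ and $y$ small, $z\notin Z$, and $z\in B(x)\cap B(y)$. By the definition of $Z$, there are at most $nM\sqrt n=O(n^2/K)$ of them.

For each triple, test whether $xy$ is an edge with $w(xy)>1/3$ and $\operatorname{dist}(x,z)+\operatorname{dist}(z,y)+w(xy)\le1$. If so, the corresponding closed walk uses $xy$ exactly once, because the two paths have weight at most $1/3$. It therefore contains a cycle of weight at most 1, which we return.

**Step 5: local subgraphs.** A *ball move* starts at a small vertex $u$ and follows a path from the root in the shortest-path tree of $B(u)$. An *edge move* starts at a vertex outside $Z$ and follows one edge of $F_0$.

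Let $H_v$ be the union of all walks from $v$ that consist of at most two moves, at most one of which is an edge move. It has $O(MK\sqrt n)=O(n/K^2)$ edges, and it can be built in time $\tilde O(n/K^2)$. For every $v$, probe $v$ in the graph $\bigcup_{v'\in N(v)}H_{v'}$. The total time is $\tilde O(n^2/K)$.

### 5.3 Correctness

*Proof of Theorem 2.* Every step meets the time bound. By Lemma 1, it remains to show that a cycle is returned when $g\le1\le(1+\varepsilon)g$. We may assume that Step 1 finds no cycle.

Let $C$ be a shortest cycle. The *length* of a subpath of $C$ is its weight divided by $g$. Thus $C$ has length exactly 1, and weights are at most lengths.

**Property 3.** *If a subpath of $C$ with an end $v$ has length $a\in[1/6,1/2]$, then $v\notin Z$ and $B(v,a-1/6)\subseteq N(v)$.*

Indeed, this subpath and its complement in $C$ both start at $v$ and have weight at most $1-a$. So for every $s\in B(v,a-1/6)$ we have $C\subseteq E(s)$, and $s$ is cyclic. Hence this ball avoids $S\cup Z$, and in particular $v\notin Z$. If the ball were not contained in $N(v)$, it would contain $N(v)$, and therefore a vertex of $S$. This proves the property.

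Let $xy$ be a heaviest edge of $C$, let $\omega$ be its length, and let $P$ be the rest of $C$. There are three cases.

**Case 1: $\omega>5/12$, and every vertex of $P$ is within length $1/4$ of $x$ or $y$ along $P$.**

If $B(x,1/4)\subseteq N(x)$ and $B(y,1/4)\subseteq N(y)$, then $C$ lies in the subgraph probed in Step 2(a), and we are done.

Otherwise, say $B(x,1/4)\not\subseteq N(x)$. Property 3 forces $\omega>1/2$, so $P$ has length less than $1/2$. Also, the vertex $s\in S$ nearest to $x$ is within distance $1/4$ of $x$. Hence $P\subseteq E(s)$, and so $xy\notin E(s)$. Moreover,
$$\operatorname{dist}(s,x)+w(xy)+\operatorname{dist}(s,y)\le1/2+1 .$$
So Step 2(b) returns a cycle.

**Case 2: $\omega>5/12$, and some vertex $z$ splits $P$ into two subpaths of length more than $1/4$.**

Then $\omega<1/2$, and both subpaths have length less than $1/3$. In particular $P\subseteq F_0$. If $x$ or $y$ is big, then $C\subseteq F$ and Property 2 applies.

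Otherwise $x$ and $y$ are small, and $z\in B(x)\cap B(y)$. Property 3 gives $z\notin Z$. Finally,
$$w(xy)=\omega g>\frac{5/12}{1+\varepsilon}\ge\frac13 .$$
So Step 4 returns a cycle.

**Case 3: $\omega\le5/12$.**

Now $C\subseteq F_0$. By Property 2, we may assume that all vertices of $C$ are small.

No vertex $v$ of $C$ lies in $Z$. To see this, follow $C$ from $v$ until the length first reaches $1/6$. The resulting subpath has length less than $7/12$. So either it or its complement has length in $[1/6,1/2]$, and Property 3 applies.

Partition the edges of $C$ into as few *segments* as possible. A segment is either a subpath of length at most $1/3$, or a single edge of length more than $1/3$, which we call *long*.

A long edge is an edge move from either end. Any other segment is the unique shortest path between its ends, since a second path that is no heavier would give a cycle of weight at most $2g/3$. It is therefore a ball move from either end.

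By minimality, any two consecutive segments have total length more than $1/3$. So the number $q$ of segments is at most 5. Also $q\ge3$, because each segment has length at most $5/12$. There are at most two long edges.

- Suppose $q\le4$. Then $C$ splits at two segment ends into two paths, each with at most two segments and at most one long edge. (If there are two consecutive long edges, split at their common end.) Letting $v$ be one of the two splitting vertices, we get $C\subseteq H_v$.

- Suppose $q=5$. There is no long edge, since a long edge and two pairs of consecutive segments would have total length more than 1. By averaging, some two consecutive segments have total length $a$ with $1/3<a\le2/5$. The longer of the two has length more than $1/6$, so the other has length less than $a-1/6$. Let $v$ and $v'$ be the ends of this other segment, with $v'$ the end that the two segments share. By Property 3, $v'\in N(v)$. The segment from $v$ to $v'$ is one ball move from $v$. The remaining four segments are covered by two ball moves from $v$ and two from $v'$. Hence $C\subseteq H_v\cup H_{v'}$.

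In both situations, the probe of $v$ in Step 5 returns a cycle of weight at most $g$. ∎

## 6 Open problems

For undirected graphs, the ratios below $5/3$ remain open, including $4/3$. Any progress there must detect triangles in graphs without 4-cycles in subquadratic time.

For directed graphs, the threshold ratio is now known under the $k$-Cycle Hypothesis, but the best exponent is not. Can ratio $2+\varepsilon$ be reached in subquadratic time by a combinatorial algorithm, as ratio $4+\varepsilon$ can? Can the bound $\tilde O(m\sqrt n)$ for ratio 2 be improved when $m$ is close to $n$?

Finally, the savings in Theorems 1 and 2 shrink as $\eta$ tends to 0. We do not know whether either ratio can be achieved in time $\tilde O(m+n^{2-\delta})$ for an absolute constant $\delta>0$.
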